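\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Quantum State Transfer in a Triangular Spin Lattice from its Three-site Case}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The one-excitation dynamics of the triangular spin lattice of Miki, Tsujimoto, Vinet and Zhedanov is solved by elementary means. The monomials of degree $N$ in a solution for three sites are shown to solve the Schr\"odinger equation on the lattice of side $N$. Perfect transfer from the apex to the hypotenuse, and the vanishing rule that accompanies it, then come down to one zero entry in a $3\times3$ matrix. The spectrum and the normalized Krawtchouk eigenvectors of the whole four-parameter family follow from the same identity and the multinomial theorem. No property of orthogonal polynomials and no representation theory is assumed.
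\end{abstract}

\maketitle

Our aim in this letter is to give a short, self-contained proof of the result of Miki, Tsujimoto, Vinet and Zhedanov \cite{MTVZ} on an inhomogeneous $XX$ lattice filling a triangle. That result has two parts. First, the one-excitation Hamiltonian has a linear spectrum, and its eigenvectors are given by $2$-variable Krawtchouk polynomials. Second, for suitable parameters, an excitation released at the apex reaches the hypotenuse with certainty and is binomially distributed there. The model is thus a planar counterpart of the spin chains with perfect state transfer, which are surveyed in \cite{Bose,Kay}.

The best known of those chains \cite{Christandl} already shows the mechanism that we shall use. Its couplings are $J_l=\frac12\sqrt{l(N+1-l)}$, and the amplitudes
\begin{equation}
\psi_l=\binom{N}{l}^{1/2}y_0^{N-l}y_1^l,\qquad l=0,\dots,N,
\end{equation}
obey its Schr\"odinger equation whenever $(y_0,y_1)$ obeys that of the chain with $N=1$. This is the familiar picture of $N$ spins precessing independently \cite{Kay}. It reduces transfer along the whole chain to transfer between two sites.

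For the triangle, the derivations known to us go through the eigenvectors. In \cite{MTVZ}, the recurrence relation, the orthogonality weight and the summation formulas are imported from the theory of the polynomials (see \cite{GR}). The simplest self-contained treatment we know of is due to Genest, Miki, Vinet and Zhedanov \cite{GMVZ}, who build on \cite{GVZ}; see also \cite{Post}. They represent $O(3)$ on the states of three oscillators, solve two difference equations for the weight, and derive raising relations. They then combine two $7$-term recurrences into the $5$-term one. Finally, the amplitude is written as a sum over the spectrum and evaluated by boson calculus. None of these steps is needed below, because the time-dependent equation is solved first, by the chain rule.

The ingredients have a history. The vectors (\ref{phi}) are coherent states of $SU(3)$, and (\ref{key}) is a case of the general fact that such states stay coherent under the group \cite{Perelomov}. Triangular lattices of this type were read as systems of $N$ bosons on three sites by Feder \cite{Feder} and Longhi \cite{Longhi}. Krawtchouk polynomials were obtained from linear substitutions in homogeneous polynomials in \cite{IT,FS}, and the matrix (\ref{R}) occurs, up to scaling, in \cite{IT}. The generating function (\ref{gf}) is a form of the one of Griffiths \cite{Griffiths,DG}, and its link with the series (\ref{K}) goes back to Mizukawa and Tanaka \cite{MT}. What we contribute is the short route through these facts. Each of them is proved where it is used.

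We proceed as follows. After describing the lattice, we reduce its dynamics to that of three sites in Eq.~(\ref{key}). We deduce the eigenstates, Eqs.~(\ref{spectrum})--(\ref{w}). We then obtain the amplitude from the apex (\ref{apex}), the binomial transfer (\ref{binomial}) and the vanishing rule (\ref{rule}). These last three depend on (\ref{key}) but not on the eigenstates.

Fix $N\ge1$ and place a spin at each point $(i,j)$ with integers $i,j\ge0$ and $i+j\le N$. Sums over pairs of indices run over this triangle, and terms that refer to a site outside it are omitted. The Hamiltonian is
\begin{align}
H=\frac12\sum_{i,j}\Big[&I_{i+1,j}(\sigma^x_{i,j}\sigma^x_{i+1,j}+\sigma^y_{i,j}\sigma^y_{i+1,j})\nonumber\\
&+J_{i,j+1}(\sigma^x_{i,j}\sigma^x_{i,j+1}+\sigma^y_{i,j}\sigma^y_{i,j+1})\nonumber\\
&+B_{i,j}(\sigma^z_{i,j}+1)\Big].
\end{align}
Let $|i,j)$ be the state whose only up spin sits at $(i,j)$. On the vectors $\psi=\sum\psi_{i,j}|i,j)$, the Hamiltonian acts as a real symmetric matrix, which we also call $H$:
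\begin{align}
(H\psi)_{i,j}={}&I_{i+1,j}\psi_{i+1,j}+I_{i,j}\psi_{i-1,j}+B_{i,j}\psi_{i,j}\nonumber\\
&+J_{i,j+1}\psi_{i,j+1}+J_{i,j}\psi_{i,j-1}.\label{five}
\end{align}
The model depends on real parameters $p_1,\dots,p_4$. We write
\begin{gather}
a=p_1+p_2,\quad b=p_3+p_4,\quad S=a+b,\nonumber\\
c_1=p_1+p_3,\quad c_2=p_2+p_4,\quad D=p_1p_4-p_2p_3,\nonumber\\
d_1=D/c_1,\qquad g_1=\sqrt{Sp_1p_3c_2}\,/D,\nonumber\\
d_2=-D/c_2,\qquad g_2=\sqrt{Sp_2p_4c_1}\,/D.
\end{gather}
We assume only what is needed for the couplings to be real and for the formulas of \cite{MTVZ} to make sense: both radicands are positive and $abD\ne0$. The couplings and fields of \cite{MTVZ} then read
\begin{align}
I_{i,j}&=d_1g_1\sqrt{i(N+1-i-j)},\nonumber\\
J_{i,j}&=d_2g_2\sqrt{j(N+1-i-j)},\label{couplings}\\
B_{i,j}&=-(N-i-j)(d_1g_1^2+d_2g_2^2)-id_1-jd_2.\nonumber
\end{align}
For $N=1$ there are three sites, $(0,0)$, $(1,0)$ and $(0,1)$. We number them $0,1,2$, and $H$ becomes
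\begin{equation}\label{h}
h=\begin{pmatrix}
-d_1g_1^2-d_2g_2^2&d_1g_1&d_2g_2\\
d_1g_1&-d_1&0\\
d_2g_2&0&-d_2
\end{pmatrix}.
\end{equation}

To $y=(y_0,y_1,y_2)\in\mathbb{C}^3$ attach the lattice vector $\phi(y)$ with components
\begin{equation}\label{phi}
\phi_{i,j}(y)=\binom{N}{i,j}^{1/2}y_0^{N-i-j}y_1^iy_2^j,
\end{equation}
where $\binom{N}{i,j}=N!/[i!\,j!\,(N-i-j)!]$. With $\partial_\mu=\partial/\partial y_\mu$, a comparison of factorials gives
\begin{align}
\sqrt{(i+1)(N-i-j)}\;\phi_{i+1,j}&=y_1\partial_0\phi_{i,j},\nonumber\\
\sqrt{i(N+1-i-j)}\;\phi_{i-1,j}&=y_0\partial_1\phi_{i,j},
\end{align}
and likewise in the $j$ direction, with $y_2$ in place of $y_1$. Moreover $B_{i,j}\phi_{i,j}=\sum_\mu h_{\mu\mu}y_\mu\partial_\mu\phi_{i,j}$. The terms of (\ref{five}) therefore add up to
\begin{equation}
H\phi(y)=\sum_{\mu=0}^2(hy)_\mu\,\partial_\mu\phi(y).
\end{equation}
If $y$ depends on the time $T$ through $\ii\,dy/dT=hy$, the right side is $\ii\,d\phi(y)/dT$ by the chain rule. Thus $\phi(y)$ solves the Schr\"odinger equation of the lattice, that is,
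\begin{equation}\label{key}
e^{-\ii TH}\phi(y)=\phi(Uy),\qquad U=e^{-\ii Th}.
\end{equation}

We turn to the eigenstates. The statement to be proved is that the vectors $|s,t\rangle=\sum_{i,j}W_{i,j}(s,t)|i,j)$, with $s,t\ge0$ and $s+t\le N$, form an orthonormal basis and satisfy $H|s,t\rangle=x_{s,t}|s,t\rangle$, where
\begin{gather}
x_{s,t}=as-bt,\label{spectrum}\\
W_{i,j}(s,t)=\phi_{i,j}(g)\,\phi_{s,t}(w)\,K_{i,j}(s,t).\label{W}
\end{gather}
Here $g=(g_0,g_1,g_2)$ with $g_0=1$, and $K_{i,j}$ is the Krawtchouk polynomial
\begin{align}
K_{i,j}(s,t)=\sum_{k,l,m,n}&\frac{(-i)_{k+l}(-j)_{m+n}(-s)_{k+m}(-t)_{l+n}}{k!\,l!\,m!\,n!\,(-N)_{\rho}}\nonumber\\
&\times u_1^kv_1^lu_2^mv_2^n.\label{K}
\end{align}
The sum is over nonnegative integers with $\rho=k+l+m+n\le N$, the symbol $(x)_k$ stands for $x(x+1)\cdots(x+k-1)$, and
\begin{equation}\label{uv}
u_\mu=\frac{ac_\mu}{p_\mu S},\qquad v_\mu=\frac{bc_\mu}{p_{\mu+2}S},\qquad\mu=1,2.
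\end{equation}
The vector $w$ has positive entries, with
\begin{equation}\label{w}
w_0^2=\frac{D^2}{abc_1c_2},\quad w_1^2=\frac{p_1p_2S}{ac_1c_2},\quad w_2^2=\frac{p_3p_4S}{bc_1c_2}.
\end{equation}
In the notation of \cite{MTVZ}, $\phi_{s,t}(w)=W_{0,0}(s,t)$ and $\phi_{i,j}(g)=1/\sqrt{r_{i,j}}$, the root having the sign of $D^{i+j}$. (We have corrected two misprints of the arXiv text: the exponents in the series, and a factor $S^{s+t}$ missing from $W_{0,0}^2$.)

Take three sites first. The matrix $h$ sends the vector $\chi=(1,\,g_1(1-q_1),\,g_2(1-q_2))$ to
\[
(-d_1g_1^2q_1-d_2g_2^2q_2,\ d_1g_1q_1,\ d_2g_2q_2).
\]
Hence $h\chi=\lambda\chi$ as soon as
\begin{equation}\label{conditions}
(\lambda+d_\mu)q_\mu=\lambda\quad(\mu=1,2),\qquad\sum_{\mu=1}^2d_\mu g_\mu^2q_\mu=-\lambda.
\end{equation}
These conditions hold for $(\lambda,q)=(0,0)$. They also hold for $(a,u)$ and $(-b,v)$, because
\begin{equation}\label{shifts}
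a+d_\mu=p_\mu S/c_\mu,\qquad b-d_\mu=p_{\mu+2}S/c_\mu,
\end{equation}
and because the sum in (\ref{conditions}) equals $a(p_3c_2-p_4c_1)/D=-a$ for $q=u$ and $b(p_1c_2-p_2c_1)/D=b$ for $q=v$. The eigenvalues $0,a,-b$ are distinct and $h$ is real symmetric. The normalized eigenvectors are therefore the columns of an orthogonal matrix
\begin{equation}\label{R}
R_{\mu\nu}=g_\mu M_{\mu\nu}w_\nu,\quad
M=\begin{pmatrix}1&1&1\\1&1-u_1&1-v_1\\1&1-u_2&1-v_2\end{pmatrix},
\end{equation}
with some positive normalizing factors $w_\nu$. To find them, compute the $00$ entry of $(\lambda-h)^{-1}$ from the eigenvectors and from Cramer's rule:
\begin{equation}
\frac{w_0^2}{\lambda}+\frac{w_1^2}{\lambda-a}+\frac{w_2^2}{\lambda+b}
=\frac{(\lambda+d_1)(\lambda+d_2)}{\lambda(\lambda-a)(\lambda+b)}.
\end{equation}
In view of (\ref{shifts}), the residues are the numbers (\ref{w}).

Now let $N$ be arbitrary, and regard $W$ as a matrix with rows $(i,j)$ and columns $(s,t)$. A dot will denote the bilinear product, without complex conjugation. The trinomial theorem says that
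\begin{equation}\label{trinomial}
\phi(\xi)\cdot\phi(y)=(\xi\cdot y)^N.
\end{equation}
Applying $(-X_1)^\beta(-X_2)^\gamma\partial_{X_1}^\beta\partial_{X_2}^\gamma$ to the expansion of $X^N$, where $X=X_0+X_1+X_2$, we also have
\begin{align}
\sum_{i,j}\binom{N}{i,j}&(-i)_\beta(-j)_\gamma X_0^{N-i-j}X_1^iX_2^j\nonumber\\
&=(-N)_{\beta+\gamma}X_1^\beta X_2^\gamma X^{N-\beta-\gamma}.\label{moments}
\end{align}
Put $X_\mu=g_\mu\xi_\mu$, $Y_\nu=w_\nu y_\nu$ and $Y=Y_0+Y_1+Y_2$. In $\phi(\xi)\cdot W\phi(y)$, Eq.~(\ref{moments}) performs both the sum over $(i,j)$ and the sum over $(s,t)$. Since $(-N)_\rho=(-1)^\rho N!/(N-\rho)!$, what remains is a multinomial expansion:
\begin{widetext}
\begin{align}
\phi(\xi)\cdot W\phi(y)
&=\sum_{k,l,m,n}\frac{(-N)_\rho}{k!\,l!\,m!\,n!}\,(XY)^{N-\rho}(u_1X_1Y_1)^k(v_1X_1Y_2)^l(u_2X_2Y_1)^m(v_2X_2Y_2)^n\nonumber\\
&=(XY-u_1X_1Y_1-v_1X_1Y_2-u_2X_2Y_1-v_2X_2Y_2)^N=(\xi\cdot Ry)^N.\label{gf}
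\end{align}
\end{widetext}
The monomials $\phi_{i,j}(\xi)$ are linearly independent, so (\ref{trinomial}) turns this into $W\phi(y)=\phi(Ry)$. Combining it with (\ref{key}) and (\ref{trinomial}), we get
\begin{align}
\phi(\xi)\cdot W^{\mathsf T}&e^{-\ii TH}W\phi(y)=\phi(R\xi)\cdot\phi(URy)\nonumber\\
&=(\xi_0y_0+e^{-\ii aT}\xi_1y_1+e^{\ii bT}\xi_2y_2)^N\nonumber\\
&=\sum_{s,t}e^{-\ii Tx_{s,t}}\phi_{s,t}(\xi)\phi_{s,t}(y).
\end{align}
Thus $W^{\mathsf T}e^{-\ii TH}W$ is diagonal, with entries $e^{-\ii Tx_{s,t}}$. At $T=0$ this says that the real square matrix $W$ is orthogonal. The derivative at $T=0$ then gives $H|s,t\rangle=x_{s,t}|s,t\rangle$, and the statement is proved. In particular, we have obtained the orthogonality and the $5$-term recurrence of the $K_{i,j}$.

Consider next the amplitudes $f_{(i,j),(k,l)}(T)=(i,j|e^{-\ii TH}|k,l)$. They are symmetric in the two sites because $H$ is symmetric. No sum over the spectrum is needed to find them, since (\ref{key}) reads in components
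\begin{equation}\label{all}
\sum_{k,l}f_{(i,j),(k,l)}(T)\,\phi_{k,l}(y)=\phi_{i,j}(Uy).
\end{equation}
The choice $y=e_0=(1,0,0)$ gives, for all parameters and all times,
\begin{equation}\label{fromapex}
f_{(0,0),(i,j)}(T)=\binom{N}{i,j}^{1/2}U_{00}^{N-i-j}\,U_{10}^i\,U_{20}^j.
\end{equation}

Suppose now that
\begin{equation}\label{restriction1}
p_1=p_4,\qquad p_2=p_3.
\end{equation}
With $\delta=p_1-p_2$ and $\alpha=d_1g_1$, so that $\alpha^2=2p_1p_2$, we have
\begin{equation}
h=\begin{pmatrix}0&\alpha&-\alpha\\ \alpha&-\delta&0\\ -\alpha&0&\delta\end{pmatrix}.
\end{equation}
The characteristic polynomial is $\lambda^3-(2\alpha^2+\delta^2)\lambda=\lambda^3-a^2\lambda$. Setting $z=e^{-\ii aT}$, we therefore have
\begin{equation}
U=1+\frac{z^2-1}{2az}\,h+\frac{(z-1)^2}{2a^2z}\,h^2,
\end{equation}
as one checks on the eigenvalues $0,\pm a$. Since $he_0=(0,\alpha,-\alpha)$ and $h^2e_0=(2\alpha^2,-\alpha\delta,-\alpha\delta)$, the first column of $U$ is
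\begin{equation}\label{column}
Ue_0=\frac{1}{a^2z}\begin{pmatrix}
a^2z+2p_1p_2(z-1)^2\\
\alpha(z-1)(p_2z+p_1)\\
-\alpha(z-1)(p_1z+p_2)
\end{pmatrix}.
\end{equation}
We insert it in (\ref{fromapex}) and use $\alpha=\delta g_1=\delta g_2$. The outcome is the amplitude found in \cite{MTVZ}:
\begin{align}
&f_{(0,0),(i,j)}(T)=\frac{\phi_{i,j}(g)}{a^{2N}z^N}\left[a^2z+2p_1p_2(z-1)^2\right]^{N-i-j}\nonumber\\
&\qquad\times\delta^i(-\delta)^j(z-1)^{i+j}(p_2z+p_1)^i(p_1z+p_2)^j.\label{apex}
\end{align}

At the time $T=\pi/(p_1+p_2)$ we have $z=-1$, and (\ref{column}) reduces to
\begin{equation}\label{halfperiod}
U_{00}=1-\frac{8p_1p_2}{a^2},\qquad U_{10}=U_{20}=\frac{2\alpha\delta}{a^2}.
\end{equation}
(As $4\alpha^2=8p_1p_2$, the factor $(2p_1p_2)^{i+j}$ printed at this stage in the arXiv text of \cite{MTVZ} should be $(8p_1p_2)^{i+j}$.) The entry $U_{00}$ vanishes exactly when
\begin{equation}\label{restriction2}
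(p_1+p_2)^2=8p_1p_2.
\end{equation}
The two other entries of the unit vector $Ue_0$ are equal, so each then has modulus $1/\sqrt2$. By (\ref{fromapex}),
\begin{equation}\label{binomial}
\left|f_{(0,0),(i,j)}\!\left(\frac{\pi}{p_1+p_2}\right)\right|^2=2^{-N}\binom{N}{i}\delta_{i+j,N}.
\end{equation}
This is the perfect transfer to the hypotenuse, with its binomial distribution. The couplings that achieve it are (\ref{couplings}) with $d_1g_1=-d_2g_2=a/2$ and $B_{i,j}=\delta(j-i)$, where $\delta=\pm a/\sqrt2$.

The same zero accounts for the more general rule
\begin{equation}\label{rule}
f_{(i,j),(k,l)}\!\left(\frac{\pi}{p_1+p_2}\right)=0\quad\text{if}\quad i+j+k+l<N,
\end{equation}
which is recorded in \cite{MTVZ} without proof. When $U_{00}=0$, the linear form $(Uy)_0$ does not contain $y_0$. The right side of (\ref{all}) then has degree at most $i+j$ in $y_0$. On the left side, $\phi_{k,l}(y)$ has degree $N-k-l$ in $y_0$, so its coefficient vanishes if $N-k-l>i+j$. This proves (\ref{rule}).

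The last argument uses (\ref{restriction1}) and (\ref{restriction2}) only through $U_{00}=0$. For arbitrary parameters, (\ref{fromapex}) shows that an excitation released at the apex is found on the hypotenuse with probability
\[
(|U_{10}|^2+|U_{20}|^2)^N=(1-|U_{00}|^2)^N.
\]
Hence the vanishing rule holds for every choice of parameters and time at which that transfer is perfect.

To sum up, the lattice of side $N$ evolves as the monomials of degree $N$ in the amplitudes of the three-site lattice. The transfer statements of \cite{MTVZ} follow from this fact and from one column of a $3\times3$ exponential. Their explicit eigenbasis follows from the same fact, the three eigenvectors of $h$ and the multinomial theorem.

\end{document}
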